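# A short proof of Szegő type asymptotics for outpost ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ameur and Jahic have expressed the long-range correlations of a two-dimensional Coulomb gas with an outpost through a weighted Szegő kernel. We give a short proof of their main theorem, which uses neither orthogonal polynomials nor Laplacian growth. A Möbius transformation with a complex parameter moves both points away from the droplet, to a region where Laplace's method suffices. The error $O(n^{-\beta})$ is obtained for all $\beta<1$, instead of $\beta<\frac14$. We also show that the Szegő kernel can vanish, and that at its zeros the error has to be read additively.

## 1. Introduction and main results

An outpost of a planar Coulomb gas is a curve outside the droplet which belongs to the coincidence set but carries no equilibrium mass. It attracts a random number of particles, which stays of order one as the size of the system grows [AC]. Ameur and Jahic [AJ] determined the correlation kernel of such an ensemble in the exterior of the droplet, up to and slightly across the edge.

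Their proof sums approximations of orthogonal polynomials over two ranges of degrees. It relies on the expansion of Hedenmalm and Wennman [HW], the bifurcation formula of [AC], and the summation by parts of [AC1]. Here we work with the kernel itself and need none of these results. The analytic tools are Hörmander's $\bar\partial$-estimate, Laplace's method and the two-constants theorem.

### 1.1. The outpost model

#### 1.1.1. Potential-theoretic background

Write $dA=dx\,dy/\pi$ and $\Delta=\partial\bar\partial$. Let $Q:\mathbb C\to\mathbb R\cup\{+\infty\}$ be lower semicontinuous, with
$$\liminf_{z\to\infty}\frac{Q(z)}{2\log|z|}>1 .$$
The droplet $S$ is the support of the equilibrium measure of $Q$, and we suppose that $Q$ is $C^2$ near $S$.

The obstacle function $\check Q$ is the largest subharmonic minorant of $Q$ which is at most $2\log|z|+O(1)$ at infinity. It is $C^{1,1}$, it equals $Q$ on $S$, it is harmonic off $S$, and $\check Q=2\log|z|+O(1)$ at infinity; see [ST, AC]. The coincidence set is $S^*=\{Q=\check Q\}$.

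#### 1.1.2. Outpost potentials

Let $U$ be the component of $\hat{\mathbb C}\setminus S$ containing $\infty$. The hypotheses are those of [AC, AJ].

1. The boundary $C_1=\partial U$ is a regular Jordan curve. That is, it is real-analytic, and $S$ contains a one-sided neighbourhood of it. Let $\phi_1$ be the conformal map of $U$ onto $\{|z|>1\}\cup\{\infty\}$ with $\phi_1(z)\sim z/r_1$ at infinity, where $r_1>0$.
2. The set $S^*\cap U$ is the curve $C_2=\{|\phi_1|=r_2/r_1\}$, where $r_2>r_1$. Near $C_1\cup C_2$, the potential is real-analytic and $\Delta Q>0$.
3. Let $q_1,h_1$ be the bounded holomorphic functions on $U$, real at infinity, whose real parts on $C_1$ are $Q$ and $\frac12\log\Delta Q$ respectively. There is a constant $c$ such that $\frac12\log\Delta Q=\operatorname{Re}h_1+c$ on $C_2$.

The functions $\phi_1,q_1,h_1$ continue analytically across $C_1$. We put
$$u=\phi_1e^{q_1/2},\qquad \psi=\frac{\sqrt{\phi_1'}\,e^{h_1/2}}{\sqrt{2\pi}\,\phi_1},\qquad \theta=\frac{r_1}{r_2}e^{-c},\qquad q=\Big(\frac{r_1}{r_2}\Big)^2 .$$

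#### 1.1.3. The correlation kernel

The kernel $K_n(z,w)$ is the reproducing kernel of the subspace of $L^2(\mathbb C,dA)$ formed by the functions $pe^{-nQ/2}$, where $p$ is a polynomial of degree less than $n$.

### 1.2. The associated Szegő kernel

Let $S_{1,2}$ be the reproducing kernel for the Hardy space of functions on $U$ that vanish at infinity, with squared norm
$$\oint_{C_1\cup C_2}|f|^2\,\frac{|dz|}{\sqrt{\Delta Q}} .$$
Let $m$ be normalized arclength on the unit circle $\mathbb T$. By hypotheses 2 and 3, the map $\zeta=1/\phi_1(z)$ takes the measure $|\psi|^2|dz|/\sqrt{\Delta Q}$ on $C_1$ to $m$. It takes the same measure on $C_2$ to the uniform measure of mass $\theta$ on the circle $|\zeta|^2=q$.

Hence the functions $\psi\phi_1^{-j}$, $j\ge0$, form an orthogonal basis with squared norms $1+\theta q^j$. This gives
$$S_{1,2}(z,w)=\psi(z)\overline{\psi(w)}\;\Sigma\bigg(\frac1{\phi_1(z)\overline{\phi_1(w)}}\bigg),\tag{1.1}$$
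where
$$\Sigma(x)=\sum_{j\ge0}\frac{x^j}{1+\theta q^j}=\frac1{1-x}-\sum_{j\ge0}\frac{\theta q^jx^j}{1+\theta q^j}.\tag{1.2}$$
The last expression continues $\Sigma$ to $|x|<1/q$, with a single pole at $x=1$. It therefore continues $S_{1,2}$ across $C_1$.

Formula (1.1) agrees with [AJ, Lemma 1.1]. The continuation formula printed after that lemma differs from it by an overall sign.

### 1.3. Main results on kernel asymptotics

Let $\mathcal B_1$ be the set of points within distance $M\sqrt{(\log n)/n}$ of $C_1$.

**Theorem 1.1.** *Fix $M>0$, $\eta>0$ and $0<\beta<1$. As $n\to\infty$,*
$$K_n(z,w)=\sqrt{2\pi n}\,\big(u(z)\overline{u(w)}\big)^ne^{-\frac n2(Q(z)+Q(w))}\Big(S_{1,2}(z,w)+\psi(z)\overline{\psi(w)}\,O(n^{-\beta})\Big),$$
*uniformly for*
$$z,w\in\mathcal B_1\cup U,\qquad |\phi_1(z)\overline{\phi_1(w)}-1|\ge\eta.\tag{1.3}$$

In [AJ, Theorem 1.3] the error is written in the relative form
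$$K_n(z,w)=\sqrt{2\pi n}\,\big(u(z)\overline{u(w)}\big)^ne^{-\frac n2(Q(z)+Q(w))}S_{1,2}(z,w)\big(1+O(n^{-\beta})\big),\tag{1.4}$$
with $\beta<\frac14$. To compare the two statements, put $x=1/(\phi_1(z)\overline{\phi_1(w)})$.

**Corollary 1.2.** *Under (1.3), formula (1.4) holds uniformly in each of the following cases:*

*(a) $\beta<1$, and $x$ keeps a fixed distance from the zeros of $\Sigma$. If $\theta<1$, there is no restriction on $x$.*

*(b) $\beta<\frac14$, and $|\Sigma(x)|\ge n^{-3/4}$.*

No proof can remove the exception at the zeros:

**Proposition 1.3.** *There are an outpost potential and points $z_0,w_0\in U$ such that $S_{1,2}(z_0,w_0)=0$, while $K_n(z_0,w_0)\neq0$ for infinitely many $n$.*

Thus Theorem 1.1 is the form of [AJ, Theorem 1.3] that is valid on the whole set (1.3).

### 1.4. Comments and related work

The case without an outpost is due to Ameur and Cronvall [AC1]. Hedenmalm and Wennman [HW2] expanded weighted Bergman kernels when one of the two points is fixed off the droplet. Cronvall and Wennman [CW] avoid orthogonal polynomials, as we do, by using the extremal property of reproducing kernels. Their subject is the microscopic limit at the edge.

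Several of our devices are borrowed. Factoring out $u^n\psi$ and applying Laplace's method across the edge is in the spirit of [HW]. Correcting a cut-off function to a polynomial, with a Hörmander weight built from $\check Q$, follows [AHM]. The iteration in Section 3 is Widman's hole-filling [Wi]. Continuing a group of symmetries to complex parameters is the method of Aguilar, Combes and Thomas for Schrödinger operators [AgC, CT].

What we believe to be new is the use of this last method with the Möbius group. It also explains the separation condition in (1.3). That condition is what allows a single complex Möbius parameter to push both points away from the droplet.

### 1.5. Plan of the paper

Section 2 transfers the problem to the unit disc. In Section 3 we replace the space of polynomials by a Bergman space. Section 4 treats points away from the edge, and Section 5 deduces Theorem 1.1. Section 6 proves Corollary 1.2 and Proposition 1.3 and records an extension.

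Throughout, $n$ is large. The letters $C$ and $c_0$ denote positive constants which depend only on $Q,M,\eta,\beta$ and may change from line to line. A quantity is *negligible* if it is $O(n^{-N})$ for every $N$.

## 2. Reduction to the unit disc

We use the notation
$$\ell=\sqrt{\frac{\log n}n},\qquad \delta=\frac{\log^2n}{\sqrt n},$$
$$\Omega_t=\{|\zeta|^2<1+t\},\qquad A_t=\{\,|1-|\zeta|^2|<t\},\qquad \mathbb D_0=\{|\zeta|^2<\tfrac{1+q}2\}.$$
Choose a domain $D\supset\overline U$ which $\zeta=1/\phi_1(z)$ maps conformally onto a disc $\Omega_{t_0}$. We take $t_0>0$ so small that $q_1,h_1$ are holomorphic in $D$, and that $D\setminus\overline U$ lies in $S$ with $\Delta Q\ge c_0$ there.

Put $R=Q-\log|u|^2$. The maximum principle gives $\check Q=\log|u|^2$ on $\overline U$, so $R=Q-\check Q$ there. Consequently $R$ and its gradient vanish on $C_1\cup C_2$. Since $\Delta R=\Delta Q$,
$$R=2\Delta Q(p)\,y^2+O(y^3)\tag{2.1}$$
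at signed normal distance $y$ from a point $p\in C_1\cup C_2$. On the part of $U$ outside a fixed neighbourhood of these curves, lower semicontinuity and the growth condition give $R\ge c_0\log(2+|z|)$.

The function $\Psi_n=(2\pi n)^{1/4}u^n\psi$ has no zeros in $D$, and it has a pole of order $n-1$ at infinity. So every polynomial of degree less than $n$ can be written as $p=\Psi_n\cdot f(1/\phi_1)$, with $f$ holomorphic in $\Omega_{t_0}$. Let $\mathcal P_n$ be the space of these $f$, normed by the norm of $p$ in $L^2(\mathbb C,e^{-nQ}dA)$. Its reproducing kernel $k_n$ satisfies
$$K_n(z,w)=\Psi_n(z)\overline{\Psi_n(w)}\,e^{-\frac n2(Q(z)+Q(w))}\,k_n\big(1/\phi_1(z),1/\phi_1(w)\big).$$

Put $s(\zeta,\omega)=\Sigma(\zeta\bar\omega)$. After a change of $M$ and $\eta$, Theorem 1.1 becomes the assertion
$$k_n(\zeta,\omega)=s(\zeta,\omega)+O(n^{-\beta})\qquad\text{for }\ \zeta,\omega\in\Omega_{M\ell},\quad|1-\zeta\bar\omega|\ge\eta.\tag{2.2}$$
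By (1.2),
$$s(\zeta,\omega)-\frac1{1-\zeta\bar\omega}\quad\text{is holomorphic in }(\zeta,\bar\omega)\text{ near the closed bidisc.}\tag{2.3}$$

Let $\mu_n$ be the image under $1/\phi_1$ of the measure
$$|\Psi_n|^2e^{-nQ}dA=\sqrt{2\pi n}\,|\psi|^2e^{-nR}dA\quad\text{on }D .$$

We use Laplace's method in the following form. Suppose that $\delta\le y_0\le1$, and that $B$ is smooth, with $B(0)>0$ and $\operatorname{Re}B\ge c_0$ on $[-y_0,y_0]$. Then
$$\sqrt n\int_{-y_0}^{y_0}G(y)e^{-ny^2B(y)}dy=G(0)\sqrt{\frac{\pi}{B(0)}}+O\Big(\frac{\|G\|_{C^2}}n\Big).\tag{2.4}$$
Indeed, the range $|y|>\delta$ is negligible. For $|y|\le\delta$, the integrand is $e^{-nB(0)y^2}$ times
$$G(0)+G'(0)y-nG(0)B'(0)y^3+O(y^2+ny^4+n^2y^6)\|G\|_{C^2},$$
and the odd terms integrate to zero.

**Lemma 2.1.** *(a) Near $\mathbb T$ we have*
$$d\mu_n=\sqrt n\,a(\zeta)\,e^{-n(1-|\zeta|^2)^2b(\zeta)}dA,$$
*where $a,b$ are positive, real-analytic and independent of $n$, and $\pi a^2=b$ on $\mathbb T$.*

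*(b) For $G\in C^2(\overline{\mathbb D}_0)$,*
$$\int_{\mathbb D_0}G\,d\mu_n=\theta\int_{\mathbb T}G(\sqrt q\,\zeta)\,dm(\zeta)+O\Big(\frac{\|G\|_{C^2}}n\Big).$$

*(c) The mass $\mu_n(\Omega_{-\delta/2}\setminus\mathbb D_0)$ is negligible.*

*Proof.* By (2.1), $R=(1-|\zeta|^2)^2b$ with $b$ real-analytic, and $b=\Delta Q/(2|\phi_1'|^2)$ on $\mathbb T$. The Jacobian gives $a=\sqrt{2\pi}\,|\psi|^2|\phi_1|^4/|\phi_1'|^2$, which equals $\sqrt{\Delta Q/(2\pi)}\,/|\phi_1'|$ on $\mathbb T$. This proves (a).

In (b), the mass outside a neighbourhood of $C_2$ is exponentially small. Applying (2.4) along the normals of $C_2$ produces the measure $|\psi|^2|dz|/\sqrt{\Delta Q}$, whose image was found in Section 1.2.

Finally, $R\ge c_0\delta^2$ on the set in (c), and $n\delta^2=\log^4n$. ∎

**Lemma 2.2.** *Let $f$ be holomorphic in $\Omega_{2M\ell}$, with $\int_{A_{2M\ell}}|f|^2d\mu_n\le1$. Then*
$$\int_{\mathbb T}|f|^2dm\le C\qquad\text{and}\qquad\sup_{\Omega_{M\ell}}|f|\le n^C .$$

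*Proof.* The density of $\mu_n$ is at least $c_0\sqrt n$ on $A_{1/\sqrt n}$, and the circular means of $|f|^2$ increase with the radius. This gives the first bound.

On $A_{2M\ell}$ the density is at least $n^{-C}$. The second bound follows from the mean value inequality on discs of radius $n^{-1/2}$ centred on $\partial\Omega_{M\ell}$, together with the maximum principle. ∎

## 3. Localization of the kernel

Let $E$ be either a disc $\Omega_t$, or a set of the form
$$E=A\cup\mathbb D_0,\qquad A_{\delta/2}\subset A\subset A_{2\delta},\tag{3.1}$$
where $A$ is a ring bounded by two circles. Let $H(E)$ be the Hilbert space of functions holomorphic in the smallest open disc containing $E$, with squared norm $\int_E|f|^2d\mu_n$. Denote its reproducing kernel by $L_E$.

We use two standard facts [Ar]. First, any reproducing kernel satisfies
$$L(\omega,\omega)=\max_f\big\{2\operatorname{Re}f(\omega)-\|f\|^2\big\}.\tag{3.2}$$
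Second, if restriction maps one reproducing kernel space contractively into another, then the kernel of the second minus that of the first is positive semidefinite.

We also use Hörmander's theorem [Hö, Theorem 2.2.1′]. *Let $\varphi$ be subharmonic in $\mathbb C$, with $\Delta\varphi\ge\lambda$ in the sense of distributions, where $\lambda$ is positive and continuous. Then $\bar\partial v=g$ has a solution with*
$$\int|v|^2e^{-\varphi}dA\le\int|g|^2\lambda^{-1}e^{-\varphi}dA,$$
*whenever the right side is finite.*

**Lemma 3.1.** *For each fixed $M$, the difference $L_E-k_n$ is negligible on $\Omega_{M\ell}\times\Omega_{M\ell}$, uniformly over the sets $E$ in (3.1).*

*Proof.* The difference is positive semidefinite. By the Cauchy–Schwarz inequality it suffices to estimate it at $(\omega,\omega)$, where $\omega\in\Omega_{M\ell}$.

Lemmas 2.1(c) and 2.2 show that
$$\int_{\Omega_{\delta/2}}|f|^2d\mu_n\le(1+\epsilon_n)\int_E|f|^2d\mu_n\qquad(f\in H(E)),$$
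with $\epsilon_n$ negligible. Thus $L_E(\omega,\omega)\le(1+\epsilon_n)L_{\Omega_{\delta/2}}(\omega,\omega)$. For $\delta/6\le t\le\delta/2$, put
$$d(t)=L_{\Omega_t}(\omega,\omega)-k_n(\omega,\omega).$$
Then $0\le d(t)\le L_{\Omega_t}(\omega,\omega)\le n^C$ by Lemma 2.2. It remains to show that $d(\delta/2)$ is negligible.

Let $t$ and $t'=t-n^{-1/2}$ lie in the above interval, and set
$$f=L_{\Omega_t}(\cdot,\omega),\qquad J=\int_{\Omega_t\setminus\Omega_{t'}}|f|^2d\mu_n .$$
Testing (3.2) in $H(\Omega_{t'})$ with $f$ gives
$$J\le d(t')-d(t).\tag{3.3}$$

We next approximate $f$ by an element of $\mathcal P_n$. Let $F=\Psi_n\cdot f(1/\phi_1)$ on the preimage of $\Omega_t$, and let $F=0$ elsewhere. Choose a smooth cut-off $0\le\chi\le1$ which is supported in that preimage, equals $1$ on the preimage of $\Omega_{t'}$, and satisfies $|\bar\partial\chi|\le C\sqrt n$. Take
$$\varphi=(n-1)\check Q+2\log(1+|z|^2).$$
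The growth condition gives $\varphi\le nQ+C$ on $\mathbb C$. On $D\setminus\overline U$, which contains the support of $\bar\partial\chi$, we have $\varphi\ge nQ-C$ and $\Delta\varphi\ge c_0n$. Hörmander's theorem therefore yields $v$ with $\bar\partial v=F\bar\partial\chi$ and
$$\int|v|^2e^{-nQ}dA\le C\int|v|^2e^{-\varphi}dA\le CJ .$$

The function $p=\chi F-v$ is entire. It lies in $L^2(e^{-\varphi}dA)$, because $F=O(|z|^{n-1})$ and $e^{-\varphi}\asymp|z|^{-2n-2}$ at infinity. Hence $p$ is a polynomial of degree less than $n$. In $L^2(e^{-nQ}dA)$ we have $\|p-F\|^2\le CJ$.

By the reproducing property of $f$, the element of $\mathcal P_n$ corresponding to $p$ takes the value $\langle p,F\rangle$ at $\omega$. So (3.2) gives
$$k_n(\omega,\omega)\ge2\operatorname{Re}\langle p,F\rangle-\|p\|^2=\|F\|^2-\|p-F\|^2\ge L_{\Omega_t}(\omega,\omega)-CJ .$$
Together with (3.3), this says that $d(t)\le C\,(d(t')-d(t))$, or
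$$d(t)\le\frac C{C+1}\,d\big(t-n^{-1/2}\big).$$
Starting from $t=\delta/2$, we can iterate this $\lfloor\frac13\log^2n\rfloor$ times. Thus $d(\delta/2)$ is negligible. ∎

From now on we write $H=H(A_\delta\cup\mathbb D_0)$. Its kernel is $L$, and $L_\omega=L(\cdot,\omega)$.

## 4. Points away from the edge

Being real-analytic, the function $a$ of Lemma 2.1 has a polarization. This is a function $a(\zeta,\xi)$, holomorphic near $\{(\zeta,\bar\zeta):\zeta\in\mathbb T\}$, with $a(\zeta,\bar\zeta)=a(\zeta)$. We define $b(\zeta,\xi)$ in the same way.

**Lemma 4.1.** *For each $\beta<1$ we have $k_n(\zeta,\omega)=s(\zeta,\omega)+O(n^{-\beta})$, uniformly for $|\zeta|^2,|\omega|^2\le1-\log^{-7}n$.*

*Proof.* Put $g=s(\cdot,\omega)$. By (2.3), $g$ is holomorphic in $\Omega_{3\delta}$, and $g,g',g''$ are $O(\log^{21}n)$ there. Let $f\in H$, with $\|f\|=1$.

Write $dA=dy\,dm$, where $y=|\zeta|^2$. On the circle $|\zeta|^2=y$ we have $\bar\zeta=y/\zeta$. So the product of $f\bar g$ and the density of $\mu_n$ coincides on that circle with
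$$\sqrt n\,f(\zeta)\,\overline{g(y/\bar\zeta)}\;a(\zeta,y/\zeta)\,e^{-n(1-y)^2b(\zeta,y/\zeta)} .$$
This expression is holomorphic in $\zeta$ between the circle and $\mathbb T$. By Cauchy's theorem, it has the same mean over both circles. Integrating in $y$, we obtain
$$\int_{A_\delta}f\bar g\,d\mu_n=\int_{\mathbb T}f\,I\,dm,$$
where
$$I(\zeta)=\sqrt n\int_{1-\delta}^{1+\delta}\overline{g(y\zeta)}\,a(\zeta,y\bar\zeta)\,e^{-n(1-y)^2b(\zeta,y\bar\zeta)}dy .$$
Since $\pi a^2=b$ on $\mathbb T$, formula (2.4) gives $I=\bar g+O(n^{-1}\log^{21}n)$.

By Lemma 2.2, $f$ is bounded in $L^2(m)$, and hence also in $C^2(\overline{\mathbb D}_0)$. Adding the contribution from Lemma 2.1(b), we get
$$\langle f,g\rangle_H=\int_{\mathbb T}f\bar g\,dm+\theta\int_{\mathbb T}(f\bar g)(\sqrt q\,\zeta)\,dm(\zeta)+O(n^{-1}\log^{21}n).$$
The two integrals add up to $f(\omega)=\langle f,L_\omega\rangle_H$, by the definition of $s$. As $f$ was arbitrary,
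$$\|g-L_\omega\|_H=O(n^{-1}\log^{21}n).$$

The first bound of Lemma 2.2 shows that evaluation at $\zeta$ has norm at most $C(1-|\zeta|^2)^{-1/2}$ on $H$. Hence $s(\zeta,\omega)-L(\zeta,\omega)=O(n^{-1}\log^{25}n)$. Lemma 3.1 completes the proof. ∎

## 5. Möbius deformation and proof of the main theorem

Set
$$\varepsilon=\log^{-5}n,\qquad \tau=\frac{\varepsilon}{\log n},\qquad \gamma_\alpha(\zeta)=\frac{\zeta+\alpha}{1+\alpha\zeta}.$$
The inverse of $\gamma_\alpha$ is $\gamma_{-\alpha}$, and $\overline{\gamma_{\bar\alpha}(\omega)}=\gamma_\alpha(\bar\omega)$. Direct computation gives
$$|1+\alpha\zeta|^2\big(1-|\gamma_\alpha(\zeta)|^2\big)=(1-|\alpha|^2)(1-|\zeta|^2)-4\operatorname{Im}\alpha\operatorname{Im}\zeta\tag{5.1}$$
and
$$(1+\alpha\zeta)(1+\alpha\xi)\big(1-\gamma_\alpha(\zeta)\gamma_\alpha(\xi)\big)=(1-\alpha^2)(1-\zeta\xi).\tag{5.2}$$
For real $\alpha$, identity (5.1) reads $1-|\gamma_\alpha(\zeta)|^2=|\gamma_\alpha'(\zeta)|\,(1-|\zeta|^2)$.

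**Lemma 5.1.** *There is a function $\Lambda_\alpha(\zeta,\omega)$, holomorphic in $(\alpha,\zeta,\bar\omega)$ for $|\alpha|<2\varepsilon$ and $\zeta,\omega\in\Omega_\delta$, with the following properties. For each fixed $M$, uniformly in $\alpha$ and in $\zeta,\omega\in\Omega_{M\ell}$:*

*(i) $|\Lambda_\alpha(\zeta,\omega)|\le n^C$;*

*(ii) if $\alpha$ is real, then $\Lambda_\alpha(\gamma_\alpha(\zeta),\gamma_\alpha(\omega))-k_n(\zeta,\omega)$ is negligible.*

*Proof.* Define
$$a_\alpha(\zeta)=a\big(\gamma_{-\alpha}(\zeta),\gamma_{-\alpha}(\bar\zeta)\big)\,\gamma_{-\alpha}'(\zeta)\,\gamma_{-\alpha}'(\bar\zeta),$$
and define $b_\alpha$ from $b$ by the same formula. For $f,g\in H$ put
$$B_\alpha(f,g)=\sqrt n\int_{A_\delta}f\bar g\,a_\alpha\,e^{-n(1-|\zeta|^2)^2b_\alpha}dA+\int_{\mathbb D_0}(f\circ\gamma_\alpha)\,\overline{(g\circ\gamma_{\bar\alpha})}\,d\mu_n .$$
This is holomorphic in $\alpha$, and $B_0$ is the scalar product of $H$.

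On $A_\delta$ we have $a_\alpha=a+O(\varepsilon)$, $b_\alpha=b+O(\varepsilon)$ and $n(1-|\zeta|^2)^2\le\log^4n$. So the weight in the first integral is that of $\mu_n$ multiplied by $1+O(1/\log n)$. By Lemmas 2.1(b) and 2.2, the second integral differs from its value at $\alpha=0$ by $O(\varepsilon)\|f\|\,\|g\|$.

Thus $B_\alpha(f,g)=\langle T_\alpha f,g\rangle_H$, where the operator $T_\alpha$ is holomorphic in $\alpha$ and $\|T_\alpha-1\|\le\frac12$. Define
$$\Lambda_\alpha(\zeta,\omega)=\langle T_\alpha^{-1}L_\omega,L_\zeta\rangle_H .$$
Since $\|T_\alpha^{-1}\|\le2$, property (i) follows from Lemma 2.2.

Now let $\alpha$ be real. Then $B_\alpha$ is a scalar product on $H$, and $\Lambda_\alpha$ is its reproducing kernel. The set $E=\gamma_{-\alpha}(A_\delta)\cup\mathbb D_0$ has the form (3.1). Changing variables in the first integral, and using the real case of (5.1), we find
$$B_\alpha(f,g)=\int_E(f\circ\gamma_\alpha)\,\overline{(g\circ\gamma_\alpha)}\,d\mu_n .$$
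So $f\mapsto f\circ\gamma_\alpha$ is unitary from $(H,B_\alpha)$ onto $H(E)$. Consequently $\Lambda_\alpha(\gamma_\alpha(\zeta),\gamma_\alpha(\omega))=L_E(\zeta,\omega)$, and (ii) follows from Lemma 3.1. ∎

Let $\Pi$ be the closed half-disc $\{|\alpha|\le\varepsilon,\ \operatorname{Im}\alpha\ge0\}$.

**Lemma 5.2.** *Let $\Phi$ be continuous on $\Pi$ and holomorphic in its interior. If $|\Phi|\le n^C$ on $\Pi$ and $\Phi=O(n^{-\beta})$ on $[-\varepsilon,\varepsilon]$, then $\Phi(i\tau)=O(n^{-\beta})$.*

*Proof.* The harmonic measure of the semicircle at $i\tau$ is
$$\frac4\pi\arctan\frac\tau\varepsilon\le\frac2{\log n}.$$
The two-constants theorem, that is, the maximum principle for $\log|\Phi|$, gives
$$|\Phi(i\tau)|\le Cn^{-\beta}\,\big(n^{C+\beta}\big)^{2/\log n}=O(n^{-\beta}).\qquad∎$$

**Proof of Theorem 1.1.** Let $\zeta,\omega$ be as in (2.2), where we may take $\eta\le1$.

*Step 1: a rotation.* Rotating the disc coordinate affects none of the constants above. We choose the rotation so that each of the two points $\xi=\zeta$ and $\xi=\bar\omega$ satisfies
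$$|\xi|\le1-c_0\qquad\text{or}\qquad\operatorname{Im}\xi\le-c_0.\tag{5.3}$$
If one of them has modulus at most $1-\eta/4$, we place the other on the closed negative imaginary axis. Otherwise we give $\zeta$ and $\bar\omega$ a common argument $-\vartheta$, with $0\le\vartheta\le\pi$. In that case
$$\eta\le|1-\zeta\bar\omega|\le\big|1-|\zeta\omega|\big|+2|\zeta\omega|\sin\vartheta\le\frac\eta2+\frac52\sin\vartheta,$$
so $\sin\vartheta\ge\eta/5$. Thus (5.3) holds in both cases.

By (5.1) and (5.3), both points satisfy
$$1-|\gamma_\alpha(\xi)|^2\ge c_0\operatorname{Im}\alpha-2M\ell\qquad(\alpha\in\Pi).\tag{5.4}$$
Put
$$\zeta'=\gamma_{i\tau}(\zeta),\qquad\omega'=\gamma_{-i\tau}(\omega).$$
Since $\ell=o(\tau)$, we have $|\zeta'|^2,|\omega'|^2\le1-c_0\tau$.

*Step 2: moving the points.* The function
$$\Phi_1(\alpha)=\Lambda_\alpha\big(\gamma_\alpha(\zeta),\gamma_{\bar\alpha}(\omega)\big)-k_n(\zeta,\omega)$$
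is holomorphic on $\Pi$. For real $\alpha$ it is negligible, by Lemma 5.1(ii). It is bounded by $n^C$ on $\Pi$, by (5.4) and Lemma 5.1(i), applied with $3M$ in place of $M$. Here the bound $|k_n(\zeta,\omega)|\le n^C$ comes from the case $\alpha=0$. Lemma 5.2 gives
$$k_n(\zeta,\omega)=\Lambda_{i\tau}(\zeta',\omega')+O(n^{-\beta}).\tag{5.5}$$

*Step 3: moving the weight.* Keep $\zeta',\omega'$ fixed and consider
$$\Phi_2(\alpha)=\Lambda_\alpha(\zeta',\omega')-s\big(\gamma_{-\alpha}(\zeta'),\gamma_{-\bar\alpha}(\omega')\big).$$
The two arguments of $s$ have modulus at most $1+O(\varepsilon)$. By (5.2),
$$\big|1-\gamma_{-\alpha}(\zeta')\overline{\gamma_{-\bar\alpha}(\omega')}\big|\ge\tfrac12\,|1-\zeta'\overline{\omega'}|\ge c_0\tau .$$
So (2.3) and Lemma 5.1(i) show that $\Phi_2$ is holomorphic and bounded by $n^C$ on $\Pi$.

For real $\alpha$, the two arguments of $s$ have squared modulus at most $1-c_0\tau\le1-\log^{-7}n$. Lemmas 5.1(ii) and 4.1 then give $\Phi_2(\alpha)=O(n^{-\beta})$.

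At $\alpha=i\tau$, the arguments of $s$ are $\zeta$ and $\omega$. Hence Lemma 5.2 yields
$$\Lambda_{i\tau}(\zeta',\omega')=s(\zeta,\omega)+O(n^{-\beta}).$$
Combined with (5.5), this proves (2.2), and with it the theorem. ∎

## 6. Zeros of the Szegő kernel and an extension

Write $P(x)=(1-x)\Sigma(x)=\sum_{j\ge0}p_jx^j$, which is holomorphic for $|x|<1/q$. The coefficients are
$$p_0=\frac1{1+\theta},\qquad p_j=\frac1{1+\theta q^j}-\frac1{1+\theta q^{j-1}}\quad(j\ge1).$$
They are positive, and their sum is $1$.

**Proof of Corollary 1.2.** By (1.1) and Theorem 1.1, the relative error in (1.4) is $O(n^{-\beta'}/|\Sigma(x)|)$ for every $\beta'<1$. This gives (b) and the first assertion of (a). If $\theta<1$, then $|P|\ge2p_0-1>0$ on the closed unit disc. So $|\Sigma|$ is bounded below on a neighbourhood of that disc. ∎

**Proof of Proposition 1.3.** Take
$$Q(z)=\begin{cases}|z|^2,&|z|\le2,\\[2pt] 1+\log|z|^2+\frac1{128}(|z|-4)^2,&3\le|z|\le5,\\[2pt] +\infty,&\text{otherwise.}\end{cases}$$
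Here $S$ is the closed unit disc, $C_2=\{|z|=4\}$, $q=\frac1{16}$ and $\theta=4$. Thus $p_0=\frac15$ and $p_1=\frac35$, so that
$$P(-1)\le1-2p_1<0,\qquad P(-\tfrac14)>p_0-\tfrac14(1-p_0)=0 .$$
Hence $\Sigma(x_0)=0$ for some $x_0\in(-1,-\frac14)$. Put $z_0=-w_0=|x_0|^{-1/2}\in(1,2)$. Then $S_{1,2}(z_0,w_0)=0$.

Choose a small closed disc $V\subset\{1<|v|<2\}$ on which $S_{1,2}(z_0,v)S_{1,2}(v,w_0)$ takes values in an open half-plane bounded by a line through $0$. Let $\tilde Q=Q+\chi$, where $\chi\ge0$ is continuous, supported in $V$, and not identically zero. Then $\tilde Q$ is an outpost potential with the same $u$, $\psi$ and $S_{1,2}$.

Let $\mathbf k_n$ and $\tilde{\mathbf k}_n$ be the reproducing kernels for polynomials of degree less than $n$, with the weights $e^{-nQ}$ and $e^{-n\tilde Q}$. The two reproducing properties give
$$\tilde{\mathbf k}_n(z_0,w_0)-\mathbf k_n(z_0,w_0)=\int_V\mathbf k_n(z_0,v)\,\tilde{\mathbf k}_n(v,w_0)\,\big(e^{-nQ(v)}-e^{-n\tilde Q(v)}\big)\,dA(v).$$
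By Theorem 1.1, the product of the two kernels in the integrand is
$$2\pi n\,\big(u(z_0)\overline{u(w_0)}\big)^n|u(v)|^{2n}\big(S_{1,2}(z_0,v)S_{1,2}(v,w_0)+o(1)\big),$$
uniformly on $V$. The integral is therefore nonzero for all large $n$. So at least one of the potentials $Q$ and $\tilde Q$ has the required property. ∎

**Remark (general outposts).** The compatibility conditions in hypotheses 2 and 3 served only to compute $s$ explicitly. Suppose instead that $S^*\cap U$ is any finite union $\Gamma$ of disjoint real-analytic Jordan curves, with $Q$ real-analytic and $\Delta Q>0$ near $C_1\cup\Gamma$.

Let $\nu$ be the image under $1/\phi_1$ of the measure $|\psi|^2|dz|/\sqrt{\Delta Q}$ on $\Gamma$. Choose $\mathbb D_0$ to be a centred disc of radius less than $1$ containing the support of $\nu$. Then Lemma 2.1(b) holds with main term $\int G\,d\nu$.

Let $s$ be the reproducing kernel of the Hardy space of the disc with the norm of $L^2(m+\nu)$, and let $s_0(\zeta,\omega)=1/(1-\zeta\bar\omega)$. The reproducing properties give
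$$s(\zeta,\omega)-s_0(\zeta,\omega)=-\int s_0(\zeta,\xi)\,s(\xi,\omega)\,d\nu(\xi)=-\int s(\zeta,\xi)\,s_0(\xi,\omega)\,d\nu(\xi).$$
Inserting the second formula into the first proves (2.3).

Sections 3–5 use only (2.3) and the reproducing property of $s$. Thus Theorem 1.1 remains true with $C_2$ replaced by $\Gamma$ in the definition of $S_{1,2}$. For $\Gamma=\emptyset$, this recovers the Szegő type formula of [AC1].

## References

[AgC] J. Aguilar, J. M. Combes, *A class of analytic perturbations for one-body Schrödinger Hamiltonians*, Comm. Math. Phys. 22 (1971), 269–279.

[AC] Y. Ameur, J. Cronvall, *On fluctuations of Coulomb systems and universality of the Heine distribution*, arXiv:2411.10288.

[AC1] Y. Ameur, J. Cronvall, *Szegő type asymptotics for the reproducing kernel in spaces of full-plane weighted polynomials*, Comm. Math. Phys. 398 (2023), 1291–1348.

[AHM] Y. Ameur, H. Hedenmalm, N. Makarov, *Berezin transform in polynomial Bergman spaces*, Comm. Pure Appl. Math. 63 (2010), 1533–1584.

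[AJ] Y. Ameur, E. Jahic, *Szegő type correlations for two-dimensional outpost ensembles*, arXiv:2603.06191.

[Ar] N. Aronszajn, *Theory of reproducing kernels*, Trans. Amer. Math. Soc. 68 (1950), 337–404.

[CT] J. M. Combes, L. Thomas, *Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators*, Comm. Math. Phys. 34 (1973), 251–270.

[CW] J. Cronvall, A. Wennman, *A direct approach to soft and hard edge universality for random normal matrices*, arXiv:2511.18628.

[HW] H. Hedenmalm, A. Wennman, *Planar orthogonal polynomials and boundary universality in the random normal matrix model*, Acta Math. 227 (2021), 309–406.

[HW2] H. Hedenmalm, A. Wennman, *Off-spectral analysis of Bergman kernels*, Comm. Math. Phys. 373 (2020), 1049–1083.

[Hö] L. Hörmander, *$L^2$ estimates and existence theorems for the $\bar\partial$ operator*, Acta Math. 113 (1965), 89–152.

[ST] E. B. Saff, V. Totik, *Logarithmic Potentials with External Fields*, Springer, 1997.

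[Wi] K.-O. Widman, *Hölder continuity of solutions of elliptic systems*, Manuscripta Math. 5 (1971), 299–308.
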